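# A Short Proof that Transshipment is Solvable in Õ(m + n^1.5) Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Brand, Lee, Nanongkai, Peng, Saranurak, Sidford, Song and Wang (FOCS 2020) showed that transshipment, and with it bipartite matching, can be solved in $\tilde O((m+n^{1.5})\log^2 W)$ time on graphs with $m$ edges, $n$ vertices and integer data bounded by $W$. We give a short proof of their theorem. Beyond textbook facts, it uses only a Laplacian solver and the matrix Bernstein inequality.

The proof rests on three changes. First, the interior point method only keeps its weights *above* the leverage scores, so Thomson's principle replaces the second-order calculus of leverage scores. Second, high-energy edges are sampled by a self-adjusting structure that computes no expander decomposition. Third, one rule, which refreshes an edge whenever it is sampled, replaces the separate data structures for the primal solution, the slacks and the leverage scores.

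## 1 Introduction

In the *transshipment* problem we are given a directed graph with $n$ vertices, $m$ edges and incidence matrix $A$, together with demands $b$ and costs $c$. The task is to solve
$$\mathrm{OPT}=\min\{c^\top x:\ A^\top x=b,\ x\ge 0\}.$$
When all edges go from one side of a bipartition to the other, this is minimum weight perfect bipartite $b$-matching. Maximum bipartite matching, optimal transport and negative-weight shortest paths all reduce to it.

Van den Brand et al. [BLN+20] solved the problem in $\tilde O(m+n^{1.5})$ time, which is nearly linear once $m\ge n^{1.5}$. Their proof combines a robust interior point method (IPM) with dynamic expander decompositions and several layers of data structures. The result has since been extended to capacities [BLL+21], parallel computation [BGJV25] and generalized flows [JKLS25]. Every proof of the bound that we know keeps this architecture.

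Other approaches appear in Table 1. None of them implies the theorem: the $m^{1+o(1)}$ bounds lose a superpolylogarithmic factor when $m\ge n^{1.5}$, and the combinatorial bounds are at least quadratic in $n$.

| Year | Reference | Problem | Time |
|---|---|---|---|
| 2008 | [DS08] | min-cost flow | $\tilde O(m^{1.5})$ |
| 2014 | [LS14] | min-cost flow | $\tilde O(m\sqrt n)$ |
| 2020 | [BLN+20] | transshipment | $\tilde O(m+n^{1.5})$ |
| 2021 | [BLL+21] | min-cost flow | $\tilde O(m+n^{1.5})$ |
| 2022, 2026 | [CKL+22], [KMPS26] | min-cost flow | $m^{1+o(1)}$ |
| 2025 | [BBL+25] | max flow, combinatorial | $\tilde O(n^2)$ |
| 2026 | [HJS26] | min-cost flow, combinatorial | $n^{2+o(1)}$ |

*Table 1: Running times for polynomially bounded integer data.*

### 1.1 Our Results

**Theorem 1.1.** *A randomized algorithm does the following with high probability in $\tilde O(m\log W+n^{1.5}\log^2W)$ time.*

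1. *For integral $b,c$ and $W=\max\{2,\|b\|_\infty,\|c\|_\infty\}$, it returns an optimal integral transshipment, or reports that the instance is infeasible or unbounded.*
2. *For real $b,c$ with finite optimum, $\varepsilon>0$ and $W=2+\|b\|_\infty\|c\|_\infty/\varepsilon$, it returns $x\ge0$ with $c^\top x\le \mathrm{OPT}+\varepsilon$ and $\|c\|_\infty\|A^\top x-b\|_1\le\varepsilon$.*

This gives [BLN+20, Theorem 1.1]. As in that paper, real demands are rounded; part 2 makes the resulting tolerance explicit. Having only one factor $\log W$ on $m$ was already achieved in [BLL+21], so what is new here is the proof. We make no attempt to optimize polylogarithmic factors.

### 1.2 Techniques

Table 2 shows what becomes of each part of the original proof.

| In [BLN+20] | Here |
|---|---|
| Two-sided centrality for reweighted leverage scores, and their second derivatives | A one-sided potential for plain leverage scores (Lemmas 4.6 and 4.7) |
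| Heavy hitters from a dynamic expander decomposition | Splitting at a random threshold (Lemma 5.1) |
| Dual maintenance over dyadic intervals, and an implicit primal solution | Explicit $x$ and $y$, with sampled edges refreshed (Lemma 6.2) |
| Leverage score and sparsifier maintenance from [BLSS20], and an auxiliary stable sequence | One random probe (Lemma 6.1) |
| Initial Lewis weights, a reverse run of the IPM, and a change of costs | An explicit starting point (Lemma 7.3) |

**Ideas from earlier work.** Weights of the form "leverage score plus $n/m$", controlled by steepest descent of a soft maximum in a mixed norm, are due to Lee and Sidford [LS14]. Sampled IPM steps go back to [CLS19]. From [BLSS20] we take leverage scores of a primal-dual pair, the reflection in Lemma 4.4, and the idea of finding changed scores by heavy hitter queries.

From [BLN+20] we take the sampled primal step whose infeasibility is corrected in the next iteration, the grouping of edges into few gradient classes, sampling edges through their endpoints, and the auxiliary star. Sparsifiers and Gaussian estimates of resistances are from [SS11]. Rounding by isolation is from [KS01, DS08].

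One-sided conditions appear in work on Lewis weights (see [AGS24]) and in wide-neighborhood IPMs [AZ05]. Unbiased estimates of changes in leverage scores appear in [LSW15]. Our sampler combines the random threshold from the proof of Cheeger's inequality, the usual charge to the smaller side of a cut, and the logarithmic method [BS80]. To our knowledge, the analysis of the one-sided potential, the sampler and the refresh scheme are new. We use no lemma of [BLN+20], [BLSS20] or their successors.

### 1.3 Organization

Sections 2 and 3 contain preliminaries and an overview. Section 4 analyzes the IPM, Section 5 builds the sampler, and Section 6 maintains the estimates that the IPM needs. Section 7 proves Theorem 1.1. The starting point and the final rounding are in Appendix A.

## 2 Preliminaries

The notation $\tilde O$ hides factors polynomial in $\log n$ and $\log\log W$. We keep only the cheapest of any parallel edges, so $m=O(n^2)$. We work in the real RAM, where elementary functions and uniform random reals have unit cost.

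**Vectors.** Operations and inequalities on vectors are entrywise. We write $\langle a,a'\rangle_w=\sum_e w_ea_ea'_e$ and $\|a\|_w^2=\langle a,a\rangle_w$. For a matrix $H$, we write $\|d\|_H^2=d^\top Hd$. The relation $a\approx_\theta a'$ means $\exp(-\theta)a'\le a\le\exp(\theta)a'$, and for matrices it refers to the order $\preceq$.

**Graph matrices.** A *rooted* graph has $n$ ordinary vertices and a root, which is joined to each of them by a *star edge* in both directions. Its incidence matrix $A\in\mathbb R^{m\times n}$ is defined by $(Ay)_{(u,v)}=y_v-y_u$, with $y_{\rm root}=0$. It has full column rank, and $m\ge2n$.

**Leverage scores.** Let $B\in\mathbb R^{m\times n}$ have full column rank and rows $B_e^\top$. Let $w>0$ and $H=\sum_ew_eB_eB_e^\top$. The matrix $P_{ej}=\sqrt{w_ew_j}\,B_e^\top H^{-1}B_j$ is an orthogonal projection of rank $n$. Its diagonal entries $\sigma_e$ are the *leverage scores*, and
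$$\sum_e\sigma_e=n,\qquad \sum_jP_{ej}^2=\sigma_e,\qquad P_{ej}^2\le\sigma_e\sigma_j.$$
The inequality $P\preceq I$ is *Thomson's principle*:
$$\|B^\top\phi\|_{H^{-1}}^2\le\sum_e\phi_e^2/w_e\qquad\text{for all }\phi\in\mathbb R^m.\tag{1}$$

**Laplacian solver.**

**Lemma 2.1** ([KS16, Theorem 3.1]). *Let $L$ be the Laplacian of a connected graph with $k$ edges of positive weight, and let $0<\theta\le1/2$ and $t\ge1$. In expected time $k\cdot\mathrm{poly}(1/\theta,t,\log k)$ one can compute a row-permuted unit triangular matrix $\mathcal L$ and a diagonal matrix $\mathcal D$ such that $(1-\theta)L\preceq\mathcal L\mathcal D\mathcal L^\top\preceq(1+\theta)L$ with probability at least $1-\exp(-t)$.*

Let $L_0$ be $L$ with the row and column of the root deleted. Extend $d\in\mathbb R^n$ to the root so that it sums to zero, and then apply $(\mathcal D^+)^{1/2}\mathcal L^{-1}$. This defines a linear map $G^\top$ with $(1+\theta)^{-1}L_0^{-1}\preceq GG^\top\preceq(1-\theta)^{-1}L_0^{-1}$. Both $G$ and $G^\top$ can be applied within the time bound of the lemma.

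**Sampling.** A *sample at rates* $p\in(0,1]^m$ is a random vector $R$ with independent entries, where $R_e=1/p_e$ with probability $p_e$ and $R_e=0$ otherwise. By skipping geometrically distributed gaps, an array can be sampled at a common rate in time proportional to one plus the output size.

**Lemma 2.2** (Matrix Bernstein, [Tro12, Theorem 1.6]). *Let $Y_e$ be independent $d_1\times d_2$ random matrices with mean zero and $\|Y_e\|\le a$. Suppose that $\sum_e\mathbb E\,Y_eY_e^\top$ and $\sum_e\mathbb E\,Y_e^\top Y_e$ have norm at most $v$. Then*
$$\Pr\Big[\big\|\textstyle\sum_eY_e\big\|\ge t\Big]\le(d_1+d_2)\exp\Big(\frac{-t^2/2}{v+at/3}\Big).$$

We also use the standard chi-square bound: for $\theta<1$, the mean of $K$ squared independent standard Gaussians lies in $1\pm\theta$ except with probability $2\exp(-K\theta^2/8)$.

## 3 Overview

**The IPM.** We keep a flow $x>0$, slacks $s=c-Ay>0$ and a path parameter $\mu$. Put $w=xs/\mu$. Let $\tau=\sigma+n/m$, where $\sigma$ is the vector of leverage scores for the conductances $x/s$. We maintain two inequalities:
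$$\|w\|_1=\tilde O(n)\qquad\text{and}\qquad \tau\le 2w.$$
Together they allow a Newton step that lowers $\mu$ by a fraction $1/\tilde O(\sqrt n)$ and changes every $x_e$ and $s_e$ only slightly.

To preserve the second inequality, we raise $\log w_e$ by some $g_e\ge0$ on the edges where $\tau_e/w_e$ is nearly maximal. These edges have total weight $O(n)$, so a slow uniform decay of $w$ pays for the increase.

The difficulty is that the step also moves $\tau$. To first order, it changes $\log(x/s)$ by a reflection of $g$, and $\log\tau$ is a nonexpansive function of $\log(x/s)$. So $\log\tau$ moves essentially no further than $\log w$ does. The potential
$$\Phi=\sum_e\tau_e^{\lambda}/w_e^{\lambda+1}$$
has one more power of $w$ than of $\tau$, and this margin absorbs all error terms.

**The implementation.** A step must take about $n+m/\sqrt n$ time. We therefore change $x$ only on a random set of edges, which includes each edge with probability at least a large multiple of its relative change.

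Every edge stores estimates of $s_e$, $w_e$ and $\tau_e/w_e$. We recompute them when the edge is sampled, so an edge is unlikely to drift far without being noticed. The score of an edge can also change because *other* edges changed. To catch this, we sample from the electrical flow generated by random sources placed on the changed edges.

Both tasks require sampling edges $uv$ with probability $(z_u-z_v)^2$ for a given vector $z$. We do this by sampling around the vertices whose value is far from the median, and then splitting those vertices off. Either many edges are cut, in which case the work was justified, or many edges land in a cluster of half the size, which cannot happen often.

## 4 IPM

Fix a rooted instance and let $\Gamma=\log(mW)$. For a large absolute constant $C_0$, put $\ell=\lceil C_0\log(m\Gamma)\rceil$ and
$$\lambda=\ell^3,\quad \gamma=\lambda^{-3},\quad\beta=\lambda^{-5},\quad\alpha=\lambda^{-7},\quad K=\lambda^{15},\quad N=\lambda^6n,\quad \eta=\alpha/\sqrt N,\quad \delta=2\ell/\lambda .$$
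Constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $C_0$. We may therefore assume that $\ell$ is large compared with all of them, and that $m,N,1/\eta\le\exp(\ell/10)$. A probability is *negligible* if it is $\exp(-\Omega(\lambda))$.

A *point* is a triple $(x,y,\mu)$ with $x>0$, $s=c-Ay>0$ and $\mu>0$. It determines
$$w=xs/\mu,\qquad B=\mathrm{Diag}(s)^{-1}A,\qquad H=\sum_ew_eB_eB_e^\top,\qquad r=(b-A^\top x)/\mu,$$
$$\rho_e=B_e^\top H^{-1}B_e,\qquad\sigma=w\rho,\qquad\tau=\sigma+n/m,\qquad\Lambda=\tau/w,\qquad\Phi_e=\Lambda_e^\lambda/w_e .$$
We write $\Phi=\sum_e\Phi_e$. Note that $H$ is a Laplacian with the root deleted.

**Definition 4.1.** A point is *safe* if $\Phi\le\exp(\ell)$, $\|w\|_1\le N$ and $\|r\|_{H^{-1}}\le3\alpha$. Estimates $\bar s,\bar w,\bar\Lambda\in\mathbb R^m$ and a symmetric matrix $Z$ are *accurate* if
$$\bar s\approx_\alpha s,\qquad\bar w\approx_\alpha w,\qquad|\bar\Lambda-\Lambda|\le\alpha,\qquad Z\approx_\alpha H^{-1}.$$

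At a safe point, $\Lambda_e^\lambda=w_e\Phi_e\le\exp(2\ell)$. Hence
$$\Lambda\le\exp(\delta)\le2,\qquad\rho\le2,\qquad w\ge n/(2m).\tag{2}$$
By Cauchy–Schwarz and (2), for all $z\in\mathbb R^n$ and $a\in\mathbb R^m$,
$$\|Bz\|_\infty^2\le2\|Bz\|_w^2,\qquad \|a\|_2^2\le(2m/n)\|a\|_w^2.\tag{3}$$

A *basic sample* is a sample at rates $\min\{1,K\bar w\}$.

> **Algorithm 1: ShortStep**
>
> 1. Let $\bar\Phi_e=\bar\Lambda_e^\lambda/\bar w_e$ if $\bar\Lambda_e\ge1/2$, and $\bar\Phi_e=0$ otherwise. Let $g\ge0$ maximize $\sum_e\bar\Phi_eg_e$ subject to $\|g\|_\infty\le\gamma$ and $\|g\|_{\bar w}\le\beta$, with $g_e=0$ wherever $\bar\Phi_e=0$. Put $f=g-2\eta$.
> 2. Draw a basic sample $R^0$. Put $d=B^\top(R^0wf)-r$, $\ \delta_y=Zd$, $\ h=B\delta_y$ and $u=f-h$.
> 3. Draw a sample $R$ at rates at least $\min\{1,\,K\max\{\bar w,g,|h|,\eta\}\}$.
> 4. Return $x'=x(1+Ru)$, $\ y'=y-\delta_y$ and $\mu'=\mu/(1+\eta)$.

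Primes refer to the new point. Thus
$$s'=s(1+h),\qquad w'=w(1+Ru)(1+h)(1+\eta).\tag{4}$$
Call $R^0$ *good* if $\|B^\top((R^0-1)wf)\|_{H^{-1}}\le\alpha$. This section proves the following lemma.

**Lemma 4.2** (Short step). *Run Algorithm 1 at a safe point with accurate estimates. Then $R^0$ is good except with negligible probability. For every good $R^0$, the output is a point and satisfies:*

1. *$\|w'\|_1\le N$ and $\|r'\|_{H'^{-1}}\le3\alpha$, except with negligible probability;*
2. *$\mathbb E\,\Phi'\le\Phi+1$.*

### 4.1 Step Size Bounds

**Lemma 4.3** (Sampling error). *Consider a point with $\rho\le3$, a vector $a$ with $\|a\|_\infty,\|a\|_w\le1$, and a sample $R$ at rates at least $\min\{1,Kw/2\}$. Except with negligible probability, each of the following is at most $\alpha/100$:*
$$\Big\|\sum_e(R_e-1)w_eH^{-1/2}B_eB_e^\top H^{-1/2}\Big\|,\qquad\|B^\top((R-1)wa)\|_{H^{-1}},\qquad|\langle R-1,a\rangle_w| .$$

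*Proof.* Each quantity has the form $\|\sum_e(R_e-1)w_eX_e\|$, where $X_e$ is $H^{-1/2}B_eB_e^\top H^{-1/2}$, $a_eH^{-1/2}B_e$ or $a_e$. In each case $X_e$, $\sum_ew_eX_eX_e^\top$ and $\sum_ew_eX_e^\top X_e$ have norm at most $3$.

Terms of rate $1$ vanish. The others satisfy $|R_e-1|w_e\le2/K$ and $\mathbb E(R_e-1)^2w_e^2\le2w_e/K$. Lemma 2.2 bounds the failure probability by $2n\exp(-\Omega(K\alpha^2))$, and $K\alpha^2=\lambda$. ∎

We have $\|g\|_w\le\exp(\alpha)\beta$ and $\|\eta\mathbf 1\|_w\le\alpha$. So Lemma 4.3 applies to $a=f$, and $R^0$ is good except with negligible probability. For the rest of the section we fix a good $R^0$. We measure steps in the mixed norm
$$\|a\|_*=\max\{\|a\|_\infty/\gamma,\ \|a\|_w/\beta\}.$$

**Lemma 4.4.** *The quantities $\|d\|_{H^{-1}}$, $\|h\|_w$, $\|h\|_\infty$ and $\|u\|_w$ are $O(\beta)$. Moreover $\|g-2h\|_*\le1+O(\lambda^{-2})$, and $\|Ru\|_\infty\le2\gamma$ for every outcome of $R$.*

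*Proof.* By (1), goodness and safety, $\|d-B^\top(wg)\|_{H^{-1}}\le6\alpha$. Hence $\|d\|_{H^{-1}}=O(\beta)$.

The map $Qa=BH^{-1}B^\top(wa)$ is an orthogonal projection for $\langle\cdot,\cdot\rangle_w$. Since $Z\approx_\alpha H^{-1}$, we get $\|h-Qg\|_w=O(\alpha)$. This bounds $\|h\|_w$ and $\|u\|_w$, and (3) then bounds $\|h\|_\infty$.

The reflection $I-2Q$ preserves $\|\cdot\|_w$, so $\|g-2h\|_w\le\beta+O(\alpha)$. Also $\|g-2h\|_\infty\le\gamma+O(\beta)$. The bound on the mixed norm follows, because $\alpha/\beta=\beta/\gamma=\lambda^{-2}$.

Finally, $|u_e|\le g_e+2\eta+|h_e|$. By the choice of rates, $|R_eu_e|\le\max\{|u_e|,4/K\}\le2\gamma$. ∎

In particular $x',s'>0$, so the output is a point. Let $\zeta$ be the change in $\log(x/s)$, and define $\hat H$ from it:
$$\zeta=\log\frac{1+Ru}{1+h},\qquad \hat H=\sum_ew_e\exp(\zeta_e)B_eB_e^\top .$$
Then $\|\zeta\|_\infty=O(\gamma)$, and (4) gives
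$$H'=(1+\eta)\hat H,\qquad \rho'_e=\frac{B_e^\top\hat H^{-1}B_e}{(1+\eta)(1+h_e)^2},\qquad\sigma'_e=w_e\exp(\zeta_e)\,B_e^\top\hat H^{-1}B_e.\tag{5}$$

### 4.2 Feasibility and Total Weight

**Lemma 4.5.** *Except with negligible probability, $\|r'\|_{H'^{-1}}\le3\alpha$ and $\|w'\|_1\le N$.*

*Proof.* Apply Lemma 4.3 to $a=u$ and to $a=u(1+h)$. Since $B^\top(wu)=B^\top(wf)-HZd$,
$$\frac{r'}{1+\eta}=r-B^\top(wRu)=B^\top((R^0-1)wf)+(HZ-I)d-B^\top((R-1)wu).$$
The right side has $H^{-1}$-norm at most $2\alpha+O(\alpha\beta)$. As $H'\approx_{O(\gamma)}H$, the first claim follows.

Wherever $g_e>0$ we have $\Lambda_e\ge1/3$. These edges therefore have total weight at most $3\|\tau\|_1=6n$, and Cauchy–Schwarz gives $\langle\mathbf 1,g\rangle_w=O(\beta\sqrt n)$. By (4) and $u+h=g-2\eta$,
$$\frac{\|w'\|_1}{1+\eta}=(1-2\eta)\|w\|_1+\langle\mathbf 1,g\rangle_w+\langle u,h\rangle_w+\langle R-1,u(1+h)\rangle_w\le(1-2\eta)N+O(\beta\sqrt n).$$
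Thus $\|w'\|_1\le N-\eta N+O(\beta\sqrt n)$. This is at most $N$, because $\eta N=\lambda\beta\sqrt n$. ∎

### 4.3 Bounding the Change in $\tau$

Define
$$\Pi_{ej}=\frac{P_{ej}^2+(n/m)\mathbf 1_{e=j}}{\tau_e},\qquad J=I-\Pi .$$
The matrix $\Pi$ is stochastic and self-adjoint for $\langle\cdot,\cdot\rangle_\tau$. The entrywise square of $P$ is positive semidefinite by the Schur product theorem. So the spectrum of $\Pi$ lies in $[0,1]$.

Let $S=\{e:\Phi_e\ge1/m\}$ be the set of edges that matter to the potential. We write $a_S$ for $a$ with the entries outside $S$ set to zero. For $e\in S$ we have $\Lambda_e^\lambda=w_e\Phi_e\ge1/(2m^2)$, so
$$\Lambda_e\ge\exp(-\delta)\qquad(e\in S).\tag{6}$$

**Lemma 4.6.**

1. *For every edge, $\tau'_e/\tau_e\le\sum_j\Pi_{ej}\exp(\zeta_e-\zeta_j)$.*
2. *For every $a\in\mathbb R^m$, $\|(Ja)_S\|_*\le(1+O(\delta^2))\|a\|_*$.*

*Proof.* (1) The vector $\phi_j=w_jB_j^\top H^{-1}B_e$ satisfies $B^\top\phi=B_e$. Apply Thomson's principle (1) with the weights $w\exp(\zeta)$. By (5), this gives $\sigma'_e\le\sum_jP_{ej}^2\exp(\zeta_e-\zeta_j)$. Now add $n/m$ and divide by $\tau_e$.

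(2) We have $(Ja)_e=(\sigma_ea_e-\sum_jP_{ej}^2a_j)/\tau_e$, and
$$\sum_jP_{ej}^2|a_j|\le\sqrt{\sigma_e}\sum_j|P_{ej}|\sqrt{\sigma_j}\,|a_j|\le\sigma_e\|a\|_\tau .$$
Hence $\|Ja\|_\infty\le\|a\|_\infty+2\|a\|_w\le(1+2\lambda^{-2})\gamma\|a\|_*$. This suffices for the first half of the mixed norm, as $\lambda^{-2}\le\delta^2$.

For the second half, let $\omega=\min\{w,\exp(\delta)\tau\}$. Then $\omega\le w$, and $\omega=w$ on $S$ by (6). By (2), $\omega\approx_\delta\tau$, so $|\omega-\tau|\le2\delta\tau$.

Since the spectrum of $\Pi$ lies in $[0,1]$, we have $\langle\Pi a,2a-\Pi a\rangle_\tau\ge\|\Pi a\|_\tau^2$ and $\|2a-\Pi a\|_\tau\le2\|a\|_\tau$. Therefore
$$\|a\|_\omega^2-\|Ja\|_\omega^2=\langle\Pi a,2a-\Pi a\rangle_\omega\ge\|\Pi a\|_\tau^2-4\delta\|\Pi a\|_\tau\|a\|_\tau\ge-4\delta^2\|a\|_\tau^2 .$$
It follows that $\|(Ja)_S\|_w\le\|Ja\|_\omega\le(1+O(\delta^2))\|a\|_w$. ∎

It is essential that the loss is quadratic in $\delta$. The next proof has a margin of $1/\lambda$, and $\delta^2\ll1/\lambda\ll\delta$.

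### 4.4 Potential Bound

**Lemma 4.7.** $\mathbb E\,\Phi'\le\Phi+1$.

*Proof.* Recall that $\Phi_e=\tau_e^\lambda/w_e^{\lambda+1}$. By Lemma 4.6(1) and Jensen's inequality,
$$\Phi'_e/\Phi_e\le\sum_j\Pi_{ej}\exp\big(\lambda(\zeta_e-\zeta_j)-(\lambda+1)\log(w'_e/w_e)\big).$$
Every exponent is $O(\lambda\gamma)$. The edges outside $S$ have total potential at most $1$, so together they gain at most $O(\lambda\gamma)$.

For the edges in $S$, let $q=(Ru)^2+h^2$. Then
$$|\zeta-(Ru-h)|\le q,\qquad \log(w'/w)\ge Ru+h-q.$$
Substitute these bounds, use $\exp(t)\le1+t+t^2$ for $|t|\le1$, and take expectations. Write $\bar q=\mathbb E\,q$. Since $\mathbb E[Ru]=g-2\eta-h$ and $J\mathbf 1=0$, we obtain
$$\mathbb E\,\Phi'_e/\Phi_e\le1+\lambda\,(J(g-2h))_e-(\lambda+1)(g_e-2\eta)+O(\lambda^2)\,(\bar q+\Pi\bar q)_e.\tag{7}$$

Write $\Phi_S(a)=\sum_{e\in S}\Phi_ea_e$, and let $\Theta$ be the maximum of $\Phi_S(a)$ over $\|a\|_*\le1$. Thus $\Phi_S(a)\le\Theta\|a_S\|_*$ for every $a$. We apply $\Phi_S$ to each term of (7).

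- *Movement of $\tau$.* Lemmas 4.4 and 4.6(2) give $\Phi_S(J(g-2h))\le(1+O(\delta^2))\Theta$.

- *Uniform decay.* We have $\Phi_S(\eta\mathbf 1)\le(\alpha/\beta)\Theta=\lambda^{-2}\Theta$.

- *Second order.* As $|Ru|,|h|\le2\gamma$, we have $\bar q\le2\gamma(|u|+|h|)$, so $\|\bar q\|_*=O(\gamma)$. Writing $\Pi=I-J$ and using Lemma 4.6(2) gives $\Phi_S(\bar q+\Pi\bar q)=O(\gamma)\Theta$.

- *Progress.* Wherever $\bar\Phi_e\ne0$ we have $\bar\Phi_e\approx_{O(\lambda\alpha)}\Phi_e$, and by (6) this includes all of $S$. Take $a\ge0$ supported on $S$ that attains $\Theta$. Then $\exp(-\alpha)a$ is feasible in line 1, so $\sum_e\Phi_eg_e\ge(1-O(\lambda\alpha))\Theta$. The edges outside $S$ contribute at most $\gamma$ to this sum. Hence $\Phi_S(g)\ge(1-O(\lambda\alpha))\Theta-\gamma$.

Adding up,
$$\mathbb E\,\Phi'-\Phi\le\Theta\big(\lambda-(\lambda+1)+O(\lambda\delta^2+\lambda^{-1}+\lambda^2\gamma+\lambda^2\alpha)\big)+O(\lambda\gamma).$$
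The coefficient of $\Theta$ is $-1+O(1/\ell)<0$, and the last term is at most $1$. ∎

Lemmas 4.5 and 4.7 complete the proof of Lemma 4.2.

## 5 Sampling Heavy Edges

**Lemma 5.1** (Edge sampler). *There is a data structure for an initially empty multigraph, with $n$ vertices and at most $m$ edges at any time, that supports edge insertions, edge deletions and the following query.*

- *Given $z\in\mathbb R^n$, return each edge $uv$ independently with probability $\min\{1,(z_u-z_v)^2\}$.*

*Consider an adaptively chosen sequence of operations of bounded length. Let it contain $U$ updates and $k$ queries, and let $\mathcal E$ be the sum of $\sum_{uv}(z_u-z_v)^2$ over all queries. Then the expected total time is $\tilde O(\mathbb E[U+nk+\mathcal E])$.*

*Proof.* The edges are divided among levels $0,\dots,\lceil\log_2m\rceil$. The edges of one level are divided into vertex-disjoint *clusters*. Each cluster has its own adjacency arrays and no isolated vertices. The size of a cluster is its number of edges.

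**Updates.** A deleted edge is removed from its cluster. To insert an edge, find the least $i$ such that the new edge and the edges of levels $0,\dots,i$ number at most $2^i$. Merge them all into one cluster at level $i$.

**Query.** Treat each cluster as follows. Let $\bar z$ be a degree-weighted median of $z$ on the cluster, and let $a_v$ be $2(z_v-\bar z)$ clipped to $[-1,1]$.

1. At each vertex $v$, draw each incident edge independently with probability $a_v^2$. An edge $uv$ is then drawn with probability
$$1-(1-a_u^2)(1-a_v^2)\ge\max\{a_u^2,a_v^2\}\ge\min\{1,(z_u-z_v)^2\}.$$
Discard drawn edges at random to reach exactly the required probability, and output the rest.

2. Pick $\theta$ uniformly from $[0,1]$. Let $S_+=\{v:a_v|a_v|>\theta\}$ and $S_-=\{v:a_v|a_v|<-\theta\}$. *Move* the edges inside $S_+$ to a new cluster of the same level, and do the same for $S_-$. *Cut* every other edge that meets $S_+\cup S_-$ by deleting it.

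When all clusters have been treated, reinsert the cut edges.

**Time.** Let $X$ be the total number of cut edges, so that there are at most $U+X$ insertions. Let $V$ be the sum of the volumes (degree sums) of all the sets $S_\pm$. We bound $V$ and $X$ in terms of each other.

By the minimality of $i$, at least half of the edges in a merge are new or rise in level. So the merges have total size $O((U+X)\log m)$.

Give each edge a potential equal to $\log_2$ of the size of its cluster. Only merges raise the total potential, by $O((U+X)\log^2m)$ in all. Each of $S_+$ and $S_-$ has at most half the volume of its cluster, so a moved edge loses at least $1$. Since $V$ is at most twice the number of moved and cut edges,
$$V\le\kappa(U+X)\qquad\text{for some fixed }\kappa=O(\log^2m).\tag{8}$$

In a given cluster, $S_+\cup S_-$ has expected volume $\sum_{uv}(a_u^2+a_v^2)$. The edge $uv$ is cut with probability at most
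$$\big|a_u|a_u|-a_v|a_v|\big|\le2|z_u-z_v|\,(|a_u|+|a_v|)\le4\kappa(z_u-z_v)^2+\frac{a_u^2+a_v^2}{2\kappa}.$$
Hence $\mathbb EX\le4\kappa\,\mathbb E\mathcal E+\mathbb EV/(2\kappa)$. Combining this with (8) gives
$$\mathbb EX\le\mathbb EU+8\kappa\,\mathbb E\mathcal E,\qquad \mathbb EV\le2\kappa\,\mathbb EU+8\kappa^2\,\mathbb E\mathcal E .$$

The expected number of draws in step 1 equals $\mathbb EV$, and step 2 scans $O(V)$ edges in total. The merges were bounded above. The remaining work is $\tilde O(n)$ per query, because a vertex lies in at most one cluster per level. ∎

**Edges of different slack.** We keep one copy of this structure for each integer $j$. It holds the edges with $2^j\le\bar s_e<2^{j+1}$. Given $z$, we query copy $j$ with $z/2^{j-1}$, taking the value $0$ at the root. If $\bar s$ is accurate, the difference across edge $e$ is then between $|(Bz)_e|$ and $8|(Bz)_e|$ in absolute value.

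After one more random discard, we obtain a procedure $\mathrm{Sample}(z)$ that returns each edge independently with probability exactly $\min\{1,(Bz)_e^2\}$. The slacks will occupy $\tilde O(\Gamma)$ scales (Lemma 7.3), so its expected amortized time is
$$\tilde O(n\Gamma+\|Bz\|_2^2).\tag{9}$$
Changing one entry of $\bar s$ takes $\tilde O(1)$ expected amortized time.

## 6 Maintaining the Estimates

We store $x$, $y$ and $A^\top x$ explicitly. Any single entry of $s$, $w$, $h$ or $\zeta$ is then available in constant time. Throughout this section, a step starts at a safe point with accurate estimates and has a good $R^0$.

### 6.1 Detecting Changes in Leverage Scores

Let
$$D=\sum_ew_e|\zeta_e|B_eB_e^\top,\qquad\nu_e=B_e^\top H^{-1}DH^{-1}B_e .$$
We have $H-2D\preceq\hat H\preceq H+2D$ and $D\preceq O(\gamma)H$. So $\hat H^{-1}-H^{-1}$ lies between $\pm4H^{-1}DH^{-1}$, and (5) gives
$$|\rho'_e-\rho_e|=O(|h_e|+\eta+\nu_e).\tag{10}$$

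We want to sample $e$ with probability about $\nu_e$. An exact solve with $H$ would do this, but it is too slow. By convexity, a nearly unbiased solve is enough.

> **Algorithm 2: Probe**
>
> 1. Draw independent basic samples $R^{(0)},\dots,R^{(\ell)}$. Let $H_i=\sum_eR^{(i)}_ew_eB_eB_e^\top$.
> 2. Let $\chi=\sum_e\xi_e\,(R^{(0)}_ew_e|\zeta_e|)^{1/2}B_e$, where the $\xi_e$ are independent standard Gaussians.
> 3. Let $z_0=0$, and let $z_i=z_{i-1}+Z(\chi-H_iz_{i-1})$ for $i=1,\dots,\ell$.
> 4. Return $\mathrm{Sample}(z_\ell)$.

**Lemma 6.1.** *Given $R$, Algorithm 2 returns each edge $e$ with probability at least $\nu_e/4-\exp(-2\ell)$. Averaged over $R$ as well, $\mathbb E\|Bz_\ell\|_2^2=O(m/\sqrt n)$.*

*Proof.* Change coordinates so that $H=I$. Then $\|B_e\|^2\le2$ and $\|I-Z\|\le2\alpha$. We have $z_\ell=Y\chi$, where
$$Y=\sum_{i=1}^\ell(I-ZH_\ell)\cdots(I-ZH_{i+1})Z,\qquad\mathbb EY=I-(I-Z)^\ell .$$
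Given the samples, $\chi$ is a centered Gaussian with some covariance $\Sigma\preceq O(\gamma)H_0$. The matrix $\Sigma$ is independent of $Y$ and has mean $D$. So, given the samples, $(Bz_\ell)_e$ is a centered Gaussian with variance $V_e=B_e^\top Y\Sigma Y^\top B_e$. By Jensen's inequality,
$$\mathbb EV_e=\mathbb E\|D^{1/2}Y^\top B_e\|^2\ge\|D^{1/2}(\mathbb EY)^\top B_e\|^2\ge\nu_e/2-\exp(-2\ell).$$

By Lemma 4.3, $\|H_i-I\|\le\alpha$ for all $i$, except with probability $\exp(-\Omega(\ell^3))$. When this holds, $\|Y\|\le2$ and $V_e=O(\gamma)$. In every case $\|H_i\|\le m$, since all rates are at least $1/m$, and so $\|Y\|\le\exp(O(\ell^2))$. The exceptional event therefore contributes at most $\exp(-2\ell)$ to $\mathbb EV_e$ and to $\mathbb E\operatorname{tr}(Y\Sigma Y^\top)$.

For $t\ge 0$ we have $\min\{1,t\}\ge t-t^2/4$. Outside the exceptional event, $e$ is thus returned with conditional probability at least $V_e-3V_e^2/4\ge V_e/2$. This proves the first claim.

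For the second claim, (3) gives
$$\mathbb E\big[\|Bz_\ell\|_2^2\mid R\big]\le(2m/n)\,\mathbb E\big[\operatorname{tr}(Y\Sigma Y^\top)\mid R\big]\le(2m/n)(4\operatorname{tr}D+1).$$
Here $\operatorname{tr}D=\sum_e\sigma_e|\zeta_e|$. Its mean over $R$ is at most $2\sum_e\sigma_e(|u_e|+|h_e|)$. This is $O(\sqrt n)$ by Cauchy–Schwarz, (2) and Lemma 4.4. ∎

### 6.2 Refreshing Sampled Edges

> **Algorithm 3: Iteration**
>
> 1. Compute Algorithm 1, and *mark* the edges with $R_e\ne0$.
> 2. Run Algorithm 2 independently $K$ times, and mark every edge returned.
> 3. Move to the new point. Sparsify $H'$ by a fresh basic sample, using the old $\bar w$. Apply Lemma 2.1 to the sparsifier with $\theta=\alpha/100$ and $t=\lambda$, and set $Z=GG^\top$.
> 4. Compute $G\xi^{(1)},\dots,G\xi^{(K)}$ for independent standard Gaussian vectors $\xi^{(i)}$. *Refresh* each marked edge:
>    - set $\bar s_e=s'_e$;
>    - set $\bar w_e$ to $w'_e$ rounded to a power of $\exp(\alpha/4)$;
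>    - set $\bar\Lambda_e$ to $\frac1K\sum_i(B_e'^\top G\xi^{(i)})^2+n/(mw'_e)$ rounded to a multiple of $\alpha/4$.

Before the first iteration we run lines 3 and 4 at the starting point, with $\bar w=w$ and all edges marked.

**Lemma 6.2.** *Consider at most $\exp(\ell)$ iterations, stopped as soon as a point is unsafe or some $R^0$ is not good. Except with negligible probability, the estimates are accurate until that moment.*

*Proof.* For the analysis, stop also at the first inaccurate estimate.

**Fresh estimates.** By (4) and (5), $\bar w\ge w'/2$ and $\rho'\le3$. So Lemmas 4.3 and 2.1 give $Z\approx_{\alpha/40}H'^{-1}$. By the chi-square bound, the average in line 4 is then within $\alpha/4$ of $\rho'_e$ for every $e$. Both statements fail with negligible probability. Since $\Lambda=\rho+n/(mw)$, a refreshed edge has errors at most $\alpha/2$.

**Old estimates.** Put $\Delta_e=|h_e|+\eta+\nu_e$. If $e$ is not marked, then $R_e=0$. By (2), (4) and (10), each of $\log s_e$, $\log w_e$ and $\Lambda_e$ then changes by $O(\Delta_e)$.

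The event $R_e=0$ has probability at most $\exp(-K(|h_e|+\eta)/2)$. Given $R$, all probes miss $e$ with probability at most $\exp(-K(\nu_e-\eta)/4)$, by Lemma 6.1 and $\exp(-2\ell)\le\eta/4$. Hence, conditionally on the past and on $R^0$,
$$\mathbb E\big[\mathbf 1_{e\text{ unmarked}}\exp(K\Delta_e/4)\big]\le1 .$$

Fix an interval of iterations, and multiply these variables over it, taking the factor to be $0$ once we have stopped. The product has mean at most $1$. If $e$ stays unmarked throughout the interval while one of its three quantities drifts by $\alpha/2$, the product is at least $\exp(\Omega(K\alpha))$. By Markov's inequality, this has negligible probability. A union bound over edges and intervals finishes the proof. ∎

## 7 Bipartite $b$-Matching and Transshipment Algorithms

We first treat the bipartite case, in which every edge goes from the left side to the right side.

**Theorem 7.1.** *Given a bipartite instance with integer data bounded by $W\ge2$, we can find an optimal integral flow or report infeasibility, with high probability, in $\tilde O(m\log W+n^{1.5}\log^2W)$ time.*

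### 7.1 Implementing One Iteration

**Lemma 7.2.** *As long as the points are safe, the estimates are accurate, the samples $R^0$ are good and the slacks occupy $\tilde O(\Gamma)$ scales, Algorithm 3 takes expected amortized time $\tilde O(n\Gamma+m/\sqrt n)$.*

*Proof.* Group the edges into *classes* by the pair $(\bar w_e,\bar\Lambda_e)$, and keep each class in an array. By (2), the bound $w\le N$ and the rounding, there are $\tilde O(1)$ classes.

**The vector $g$.** By the optimality conditions, $g_e=\min\{\gamma,\theta\bar\Phi_e/\bar w_e\}$ wherever $\bar\Phi_e>0$. Here $\theta\in(0,\infty]$ is the largest value for which $\|g\|_{\bar w}\le\beta$. So $g$ is constant on classes, and $\|g\|_{\bar w}^2$ is piecewise quadratic in $\theta$ with at most one breakpoint per class. We find $\theta$ in $\tilde O(1)$ time.

**Basic samples.** These are drawn class by class, and each has expected size at most $2KN=\tilde O(n)$. An iteration uses $\tilde O(1)$ of them. The factorization and all matrix-vector products therefore take $\tilde O(n)$ expected time.

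**The sample $R$.** We take the union of two independent sets. One is drawn class by class at rates $\min\{1,K\max\{\bar w,g,n^{-1/2}\}\}$. The other is $\mathrm{Sample}(K^{1/2}n^{1/4}\delta_y)$. The rate of the union can be computed in constant time for any edge. It is large enough, because $n^{-1/2}\ge\eta$ and $\max\{n^{-1/2},\sqrt n\,h_e^2\}\ge|h_e|$.

By (3) and Lemma 4.4, both $\|g\|_1\le\sqrt m\|g\|_2$ and $\sqrt n\|h\|_2^2$ are $O(m/\sqrt n)$. So $R$ has expected support $\tilde O(n+m/\sqrt n)$, and (9) bounds the time to draw it.

**Probes and refreshes.** By Lemma 6.1 and (9), the probes take $\tilde O(n\Gamma+m/\sqrt n)$ time and mark $\tilde O(m/\sqrt n)$ edges, in expectation. Each marked edge costs $\tilde O(1)$. This includes updating $x$, $A^\top x$, its class and the sampler. ∎

### 7.2 Path Following

The next lemma is proved in Appendix A.

**Lemma 7.3** (Starting point and rounding). *From a bipartite instance as in Theorem 7.1, a randomized linear-time construction produces a rooted instance, a safe point with $\Phi\le m^2$ and parameter $\mu_0$, and a number $\mu_{\rm end}$, with the following properties.*

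1. *We have $\log(\mu_0/\mu_{\rm end})=O(\Gamma+\log N)$. At every safe point with $\mu_{\rm end}/2\le\mu\le\mu_0$, all edges have $|\log s_e|=O(\Gamma+\log N)$.*
2. *If the input is feasible, then with probability at least $3/4$ the following holds at every safe point with $\mu\le\mu_{\rm end}$. The edges with $x_e\ge1/2$ form a forest, and this forest is the support of an optimal integral flow of the input.*

*Proof of Theorem 7.1.* A *run* starts from Lemma 7.3 and repeats Algorithm 3 until $\mu\le\mu_{\rm end}$. It then checks that the edges with $x_e\ge1/2$ form a forest of input edges. A forest carries at most one flow that meets the demands, and we find it by peeling leaves. The run outputs this flow if it exists and is nonnegative.

The number of iterations is $T=O((\Gamma+\log N)/\eta)=\tilde O(\sqrt n\,\Gamma)$. For large $C_0$, we have $T\le\exp(\ell/10)$.

Say that the run *fails* at the first moment when a point is unsafe, an estimate is inaccurate or some $R^0$ is not good. By Lemmas 4.2(1) and 6.2 and the bound on $R^0$ in Lemma 4.2, every cause of failure other than $\Phi>\exp(\ell)$ has negligible probability.

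For that cause, let $\Phi^{(i)}$ be the potential after step $i$, or $0$ if the run failed before drawing $R$ in that step. Lemma 4.2(2) gives $\mathbb E\,\Phi^{(i)}\le m^2+i$. By Markov's inequality, some $\Phi^{(i)}$ exceeds $\exp(\ell)$ with probability at most $T(m^2+T)\exp(-\ell)$. In total, the run fails with probability at most $1/10$.

By Lemma 7.2, the expected time until the run ends or fails is
$$\tilde O\big(m+T(n\Gamma+m/\sqrt n)\big)=\tilde O(m\Gamma+n^{1.5}\Gamma^2).$$
We abort a run when it exceeds four times this bound or meets an undefined operation. On a feasible input, a run then outputs an optimal flow with probability at least $1-\frac14-\frac14-\frac1{10}$. No run outputs an infeasible flow.

We make $O(\log n)$ runs and return the cheapest output. If there is none, we report infeasibility. ∎

### 7.3 Transshipment

*Proof of Theorem 1.1.* **Integer data.** Let $F=\|b\|_1+1$. Split each vertex $v$ into $v^{\rm out}$, with demand $-F$, and $v^{\rm in}$, with demand $F+b_v$. Replace each edge $(u,v)$ by $(u^{\rm out},v^{\rm in})$ at the same cost, and add edges $(v^{\rm out},v^{\rm in})$ of cost $0$.

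The flows of this bipartite instance correspond to the transshipments in which at most $F$ units leave each vertex. Every acyclic transshipment is of this kind. So Theorem 7.1 decides feasibility, and it finds an optimum if there is no negative cycle. To test for negative cycles, apply the same construction with $b=0$. Its optimum is negative exactly when such a cycle exists.

**Real data.** If $b=0$ or $c=0$, return $x=0$. Otherwise measure flow in units of $\varepsilon/(n\|c\|_\infty)$ and edge costs in units of $\varepsilon/(n\|b\|_1)$. Round the costs up to integers, which creates no negative cycle.

Give each vertex $v$ the demand $\lceil b_v\rceil$. Add a vertex $v^*$ of demand $-1$, with edges of cost $0$ to $v$ and to a common new vertex $t$. Give $t$ the demand $n-\sum_v\lceil b_v\rceil$. All data are now integers of size $O(n^2W)$, and we solve this instance exactly.

Restricted to the original edges, the solution misses each demand by at most one unit. This gives the bound on $\|A^\top x-b\|_1$.

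For the cost, take an acyclic optimal flow of the original instance. It extends to the new instance by sending $\lceil b_v\rceil-b_v$ from $v^*$ to $v$, and the rest of the supply of $v^*$ to $t$. In the original units its $\ell_1$-norm is at most $n\|b\|_1$, so rounding raises its cost by at most $\varepsilon$. Since costs were only rounded up, our flow has true cost at most $\mathrm{OPT}+\varepsilon$. ∎

## References

- **[AGS24]** S. Apers, S. Gribling, A. Sidford. On computing approximate Lewis weights. arXiv:2404.02881.
- **[AZ05]** W. Ai, S. Zhang. An $O(\sqrt nL)$ iteration primal-dual path-following method, based on wide neighborhoods and large updates, for monotone LCP. *SIAM J. Optim.*, 2005.
- **[BBL+25]** A. Bernstein, J. Blikstad, J. Li, T. Saranurak, T.-W. Tu. Combinatorial maximum flow via weighted push-relabel on shortcut graphs. FOCS 2025.
- **[BGJV25]** J. van den Brand, H. Gholizadeh, Y. Jiang, T. de Vos. Parallel minimum cost flow in near-linear work and square root depth for dense instances. arXiv:2503.13274.
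- **[BLL+21]** J. van den Brand, Y. T. Lee, Y. P. Liu, T. Saranurak, A. Sidford, Z. Song, D. Wang. Minimum cost flows, MDPs, and $\ell_1$-regression in nearly linear time for dense instances. STOC 2021.
- **[BLN+20]** J. van den Brand, Y. T. Lee, D. Nanongkai, R. Peng, T. Saranurak, A. Sidford, Z. Song, D. Wang. Bipartite matching in nearly-linear time on moderately dense graphs. FOCS 2020. arXiv:2009.01802.
- **[BLSS20]** J. van den Brand, Y. T. Lee, A. Sidford, Z. Song. Solving tall dense linear programs in nearly linear time. STOC 2020.
- **[BS80]** J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.
- **[CKL+22]** L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
- **[CLS19]** M. B. Cohen, Y. T. Lee, Z. Song. Solving linear programs in the current matrix multiplication time. STOC 2019.
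- **[DS08]** S. I. Daitch, D. A. Spielman. Faster approximate lossy generalized flow via interior point algorithms. STOC 2008.
- **[HJS26]** B. Haeupler, Y. Jiang, T. Saranurak. Combinatorial minimum cost flow in almost-linear time on dense graphs. arXiv:2610.32556.
- **[JKLS25]** S. Jiang, M. Kapralov, L. Li, A. Sidford. Generalized flow in nearly-linear time on moderately dense graphs. arXiv:2510.17740.
- **[KMPS26]** R. Kyng, S. Meierhans, M. Probst Gutenberg, A. Sulser. A simpler and faster min-cost flow solver via min-ratio cycles from distance oracles. arXiv:2609.23852.
- **[KS01]** A. R. Klivans, D. A. Spielman. Randomness efficient identity testing of multivariate polynomials. STOC 2001.
- **[KS16]** R. Kyng, S. Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016. arXiv:1605.02353.
- **[LS14]** Y. T. Lee, A. Sidford. Path finding methods for linear programming. FOCS 2014.
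- **[LSW15]** Y. T. Lee, A. Sidford, S. C. Wong. A faster cutting plane method and its implications for combinatorial and convex optimization. FOCS 2015.
- **[SS11]** D. A. Spielman, N. Srivastava. Graph sparsification by effective resistances. *SIAM J. Comput.*, 2011.
- **[Tro12]** J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.

## Appendix A: Starting Point and Rounding (Proof of Lemma 7.3)

**The instance.** We may assume that the input has an edge. Add a root with its star edges, and let $m$ count all edges. Let $F=\|b\|_1+1$. Every vertex of the polyhedron $\{x\ge0:A^\top x=b\}$ is integral, is supported on a forest, and has entries less than $F$.

Let $k=4mF$. Replace the cost of each input edge by $mFk\,c_e+\pi_e$, where the $\pi_e$ are independent and uniform in $\{1,\dots,k\}$. At a vertex, the terms $\pi_e$ contribute less than $mFk$ in total. So a vertex of the input polytope that is optimal for the new costs is optimal for the old ones.

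From now on $c$ denotes the new costs. Let $M=2mF\max_e|c_e|$, with the maximum taken over input edges, and give each star edge the cost $2M$. Then $\log(FM)=O(\Gamma)$. Put
$$\mu_0=FM/30,\qquad\mu_{\rm end}=1/(20NF).$$

**The starting point.** Let $y^0$ be $0$ on the left side and $-M$ on the right side. Its slacks $s^0$ lie in $[M/2,3M]$.

Put flow $Fn/m$ on each input edge and $F$ on each star edge. Then, at each vertex, increase the flow on one of its two star edges so that the demand is met. The increases total at most $\|b\|_1+2Fn$, so $\|x\|_1\le6Fn$. Hence
$$r=0,\qquad\|w\|_1\le540n\le N,\qquad w\ge15n/m.$$

The endpoints of any edge $e$ are joined by a directed path of at most two star edges. Apply (1) with $\phi_j=s_j/s_e$ on this path and $\phi_j=0$ elsewhere. This gives
$$\rho_e\le\sum_{j\in\text{path}}\frac{\mu_0s_j}{x_js_e^2}\le2\mu_0\cdot\frac{3M}{F}\cdot\frac4{M^2}=\frac45 .$$
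So $\Lambda\le4/5+1/15<1$ and $\Phi\le\sum_e1/w_e\le m^2$. The point is safe.

**A nearby feasible flow.** At any safe point, let $x^\circ=x(1+BH^{-1}r)$. This vector is used only in the analysis. It satisfies $A^\top x^\circ=b$, and $x^\circ\approx_{O(\alpha)}x$ by (3). Its duality gap is
$$c^\top x^\circ-b^\top y=s^\top x^\circ\le2N\mu.\tag{11}$$

**Property 1.** The bound on $\mu_0/\mu_{\rm end}$ is immediate. The star edges force $|y_v|\le2M$, so $s\le5M$. For $\mu\le\mu_0$,
$$(M/2)\,x^\circ_e\le(s^0)^\top x^\circ=s^\top x^\circ+b^\top(y-y^0)\le2N\mu_0+3MF .$$
Thus $x_e=O(NF)$. By (2), $s_e=\mu w_e/x_e=\Omega(\mu_{\rm end}/(mNF))$.

**Property 2.** Assume that the input is feasible, and fix all costs except that of one input edge $e$. The optimum over the input polytope is then a concave piecewise linear function of $c_e$, with integer slopes in $[0,F)$. It has fewer than $F$ breakpoints, and two optimal vertices can differ on $e$ only at a breakpoint. So, with probability at least $1-mF/k=3/4$, the input polytope has a unique optimal vertex $x^*$.

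The cost of $x^*$ is at most $M/2$, while a vertex that uses a star edge costs at least $2M-M/2$. By integrality, every other vertex of the rooted polyhedron therefore costs at least $1$ more than $x^*$. Every simple directed cycle consists of two star edges and at most one input edge, so it costs at least $1$.

Now let $\mu\le\mu_{\rm end}$. Write $x^\circ$ as a convex combination of vertices plus a nonnegative combination of simple cycles. By (11), the coefficients other than that of $x^*$ sum to at most $1/(10F)$. Hence $\|x^\circ-x^*\|_\infty\le1/10$. Since $x\approx_{O(\alpha)}x^\circ$ and $x^*$ is integral, $x_e\ge1/2$ holds exactly on the support of $x^*$, which is a forest. ∎
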